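# Morphisms between hypersurfaces: Sheppard's conjecture for targets of degree at least three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X,Y\subset\mathbb P^n$ be hypersurfaces in characteristic zero, with $n\ge4$ and $Y$ smooth of degree at least $3$. We prove that every nonconstant morphism $X\to Y$ extends to an endomorphism $F$ of $\mathbb P^n$ with $X=F^{-1}(Y)$. Sheppard proved this for $\deg Y\ge n+2$ and conjectured it for $\deg Y\ge2$. We also treat surfaces, singular targets, targets of larger dimension and complete intersections. For quadric targets we obtain a partial result. In positive characteristic the statement fails, even for separable morphisms of smooth hypersurfaces.

## 1. Introduction

Except in §6, the ground field $k$ is algebraically closed of characteristic zero. Hypersurfaces and complete intersections may be singular, reducible or nonreduced unless stated otherwise.

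Let $X\subset\mathbb P^n$ and $Y\subset\mathbb P^r$ be complete intersections of positive dimension. A morphism $f:X\to Y$ has *polynomial degree* $m\ge1$ if $f^*\mathcal O_Y(1)\cong\mathcal O_X(m)$. It is then given by forms $F_0,\dots,F_r$ of degree $m$ with no common zero on $X$, because $H^0(\mathbb P^n,\mathcal O(m))\to H^0(X,\mathcal O_X(m))$ is surjective. If $\dim X\ge3$, then $\operatorname{Pic}X=\mathbb Z\cdot\mathcal O_X(1)$ by [SGA2, XII, Cor. 3.7], so every nonconstant morphism has a polynomial degree.

We call $f$ **standard** if there is a morphism $F:\mathbb P^n\to\mathbb P^r$ with $F|_X=f$ and $X=F^{-1}(Y)$ as schemes. For hypersurfaces $X$ and $Y$ of degrees $d$ and $e$, this forces $d=em$.

**Conjecture** (Sheppard [Sh1, final Question], [Sh2, Introduction]). *Let $X,Y\subset\mathbb P^n$ be hypersurfaces, with $n\ge4$ and $Y$ smooth of degree $e\ge2$. Then every nonconstant morphism $X\to Y$ is standard.*

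### Previous results

The main theorem of [Sh1] proves the conjecture when $Y$ is of general type, that is, when $e\ge n+2$. That paper also covers the following cases:

- $m\le2$, or $d=e\ge 3$;
- certain triples $(d,e,m)$ with $e\ge3$, for $n$ sufficiently large;
- finitely many further pairs $(d,e)$ in $\mathbb P^4$.

The paper [Sh2] is devoted to the case $(n,d,e)=(4,5,3)$. Earlier cases are due to Paranjape and Srinivas [PS] (smooth quadrics), Schuhmann [Sc] (smooth cubic threefolds mapping to quadrics) and Beauville [B] (endomorphisms).

For smooth sources, the degree of $f$ is known to be bounded; see [A], [ARV], [SZ, Cor. 3.3] and [KT, Prop. 2.7]. Morphisms from a very general hypersurface are studied in [LLZ]. These results do not classify the morphisms from an arbitrary $X$. To my knowledge, $e\ge n+2$ has remained the only range of $(n,e)$ in which the conjecture was known.

### New results

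**Theorem 1.** *Let $X,Y\subset\mathbb P^n$ be hypersurfaces, with $Y$ smooth of degree $e$, and let $f:X\to Y$ be a nonconstant morphism. Assume one of the following:*

1. *$n\ge4$ and $e\ge3$;*
2. *$n=3$, $e\ge4$, and $f$ has a polynomial degree.*

*Then $f$ is standard and $X$ is integral.*

So the conjecture holds for all Calabi–Yau and Fano targets of degree at least $3$, including cubic threefolds. Taking $X=F^{-1}(Y)$ shows that the preimage of such a $Y$ under any nonconstant endomorphism $F$ of $\mathbb P^n$ is reduced and irreducible.

For $e\ge3$ the range of $(n,e)$ is optimal. In §5 we give nonstandard morphisms with a polynomial degree for $(n,e)=(3,3)$, and for $n=2$ and every $e$.

Theorem 1 follows from an inequality that also allows $Y$ to be singular and of larger dimension.

**Theorem 2.** *Let $r\ge n\ge2$. Let $X\subset\mathbb P^n$ be a hypersurface and $Y\subset\mathbb P^r$ a hypersurface of degree $e\ge2$. Put $\sigma=\dim\operatorname{Sing}Y$, with $\sigma=-1$ if $Y$ is smooth. Let $f:X\to Y$ have polynomial degree $m$. Then either $f$ is standard and $X$ is integral, or*
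$$m\,\bigl(n-(2n-r-\sigma-3)(e-1)\bigr)\ \ge\ n+1. \tag{1}$$
*In particular, $f$ is standard whenever $(2n-r-\sigma-3)(e-1)\ge n$.*

For $r=n$ and $Y$ smooth, (1) reads
$$m\,\bigl(2-(n-2)(e-2)\bigr)\ \ge\ n+1. \tag{2}$$
This is impossible when $(n-2)(e-2)\ge2$, so Theorem 2 implies Theorem 1.

We do not settle the conjecture for $e=2$. We prove the following part of it.

**Theorem 3.** *Let $n\ge4$, let $X\subset\mathbb P^n$ be a hypersurface of degree $d$, and let $Y\subset\mathbb P^n$ be a smooth quadric. A morphism $X\to Y$ of polynomial degree $m$ is standard if $n\ge2\min(d,m)$.*

The method also works in higher codimension.

**Theorem 4.** *Let $X\subset\mathbb P^n$ and $Y\subset\mathbb P^r$ be complete intersections of the same codimension $c\ge1$. Suppose that $Y$ is smooth and that its $c$ equations have degrees at least $e\ge3$. If*
$$\dim X\ \ge\ \frac{e-1}{2e-3}\,(r+1),$$
*then every morphism $X\to Y$ with a polynomial degree is standard. In particular, if $r=n\ge3c+2$, then every nonconstant morphism $X\to Y$ is standard.*

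### Method

Let $G$ be the equation of $Y$. As in [Sh1], we start from the fact that a nonstandard morphism gives a factorization $G(F)=UV$. Differentiating this identity shows that the columns of the Jacobian matrix of $(F,U,V)$ are syzygies of the ideal generated by $U$, $V$ and the forms $(\partial_iG)(F)$.

We show that determinants of syzygies lie in a high power of the ideal. On the other hand, a suitable Jacobian minor is nonzero modulo $(U,V)$. Comparing degrees gives (1). No Chern class inequality is needed.

The key lemma was suggested by the way Kawakami and Totaro [KT] compare nonvanishing of cohomology on the target with vanishing on the source. Related containments between an ideal and its Fitting ideals are studied in [EFHM]. We use no results from either paper.

## 2. Determinants of syzygies

**Lemma 5.** *Let $T$ be a noetherian scheme, and let*
$$0\to K\to E\to A\to0$$
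*be an exact sequence of vector bundles on $T$, with $A$ a line bundle. Let $u:B\to K$ be a homomorphism of vector bundles of the same rank $\rho$. Put*
$$D=\det K\otimes(\det B)^{-1},\qquad \delta=\det u\in H^0(T,D).$$
*Fix $j\ge0$, and put*
$$C_i=\Lambda^iB\otimes\operatorname{Sym}^{j-i}E\otimes A^{-j}\otimes D\qquad(0\le i\le j).$$
*If $H^i(T,C_i)=0$ for $1\le i\le j$, then $\delta$ lies in the image of the map $H^0(T,C_0)\to H^0(T,D)$ induced by $\operatorname{Sym}^jE\to A^j$.*

*Proof.* For a homomorphism $v:W\to E$ of vector bundles, let $\operatorname{Kos}(W)$ be the complex with $\Lambda^iW\otimes\operatorname{Sym}^{j-i}E$ in cohomological degree $-i$, and with differential
$$w_1\wedge\dots\wedge w_i\otimes p\ \longmapsto\ \sum_l(-1)^{l-1}\,w_1\wedge\dots\wedge\widehat{w_l}\wedge\dots\wedge w_i\otimes v(w_l)p .$$
Locally $E=K\oplus A$, and $\operatorname{Kos}(K)$ is a graded piece of the Koszul complex on all but one of the variables of a polynomial ring. Hence $\operatorname{Kos}(K)\to A^j$ is a resolution.

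The $C_i$ are the terms of the complex $C_\bullet=\operatorname{Kos}(B)\otimes A^{-j}\otimes D$. The composite $B\to E\to A$ is zero, so $C_0\to D$ defines a map of complexes $C_\bullet\to D$.

Define the higher adjugates $u_i^\#:\Lambda^iK\to\Lambda^iB\otimes D$ by
$$u_i^\#(\kappa)\wedge\beta=\kappa\wedge(\Lambda^{\rho-i}u)(\beta)\qquad\text{for all }\beta\in\Lambda^{\rho-i}B .$$
Both sides lie in $\det B\otimes D=\det K$. For $i>\rho$ put $u_i^\#=0$. We have $u_0^\#=\delta$. If $u$ is invertible, then $u_i^\#=\delta\cdot\Lambda^i(u^{-1})$.

The maps $u_i^\#\otimes\mathrm{id}$ commute with the Koszul differentials. This is clear when $u$ is invertible. In local frames the assertion is a set of polynomial identities over $\mathbb Z$ in the matrix entries. A generic square matrix is invertible over the fraction field, so the identities hold for every $u$.

We obtain maps of complexes
$$\mathcal O_T\ \xleftarrow{\ \sim\ }\ \operatorname{Kos}(K)\otimes A^{-j}\ \longrightarrow\ C_\bullet\ \longrightarrow\ D,$$
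whose composite in the derived category is multiplication by $\delta$. Apply hypercohomology $\mathbb H^0$ and follow the section $1$. This shows that $\delta$ lies in the image of $\mathbb H^0(T,C_\bullet)\to H^0(T,D)$.

In the hypercohomology spectral sequence $E_1^{-i,q}=H^q(T,C_i)$, the terms of total degree $0$ are the groups $H^i(T,C_i)$. They vanish for $i\ge1$. Therefore $H^0(T,C_0)\to\mathbb H^0(T,C_\bullet)$ is surjective, and the lemma follows. ∎

From now on $S=k[x_0,\dots,x_n]$.

**Proposition 6.** *Let $\mathfrak a=(a_0,\dots,a_N)\subset S$ be a proper ideal of height at least $s\ge2$, with $a_0\ne0$. Let $\Theta$ be an $(N+1)\times t$ matrix over $S$, with $t\le N-1$ and*
$$(a_0,\dots,a_N)\,\Theta=0 .$$
*If $\Delta$ is a $t\times t$ minor of $\Theta$ not involving row $0$, then*
$$a_0^{\,N-t-1}\,\Delta\in\mathfrak a^{\,s-2}.$$

*Proof.* Let $T=\operatorname{Spec}S\setminus\operatorname{Spec}(S/\mathfrak a)$. Since $S$ is Cohen–Macaulay, $H^i_{\mathfrak a}(S)=0$ for $i<s$. Thus
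$$H^0(T,\mathcal O_T)=S,\qquad H^i(T,\mathcal O_T)=0\quad(1\le i\le s-2).$$

Let $E=\mathcal O_T^{N+1}$, with basis $\varepsilon_0,\dots,\varepsilon_N$, and let $A=\mathcal O_T$. The map $\varepsilon_l\mapsto a_l$ is a surjection $E\to A$. Its kernel $K$ has rank $N$, and $\det K\cong\det E=\mathcal O_T$.

Define $u:B=\mathcal O_T^N\to K$ by the following $N$ sections of $K$:

- the $t$ columns of $\Theta$;
- the sections $a_0\varepsilon_l-a_l\varepsilon_0$, for the $N-t$ indices $l\ge1$ that are not rows of $\Delta$.

Then $\delta=\det u$ belongs to $H^0(T,\mathcal O_T)=S$. Where $a_0\neq0$, the section $\varepsilon_0/a_0$ lifts $1\in A$, so
$$\delta=\pm\det\bigl(\varepsilon_0/a_0\ \big|\ u\bigr)=\pm\,a_0^{\,N-t-1}\Delta .$$

Apply Lemma 5 with $j=s-2$. All the $C_i$ are free, so the vanishing hypothesis holds. The image of $H^0(T,\operatorname{Sym}^jE)$ in $S$ is $\mathfrak a^j$. ∎

For forms $h_0,\dots,h_n\in S$, write $\operatorname{Jac}(h_0,\dots,h_n)=\det(\partial h_i/\partial x_l)$. We use the following classical theorem.

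**Jacobian theorem** (Scheja–Storch [SS]). *Let $h_0,\dots,h_n\in S$ be forms of positive degree with no common zero in $\mathbb P^n$. Then the image of $\operatorname{Jac}(h_0,\dots,h_n)$ in $S/(h_0,\dots,h_n)$ is $\prod_i\deg h_i$ times a generator of the socle. In particular, in characteristic zero,*
$$\operatorname{Jac}(h_0,\dots,h_n)\notin(h_0,\dots,h_n).$$

## 3. Hypersurfaces

### Proof of Theorem 2

Let $P$ and $G$ be the equations of $X$ and $Y$. Let $f$ be given by forms $F=(F_0,\dots,F_r)$ of degree $m$. Their common zero set $\mathrm{Bs}\subset\mathbb P^n$ is disjoint from the hypersurface $X$, so it is finite. The form $\varphi=G(F)$ is divisible by $P$.

Suppose first that $\varphi$ is irreducible. Then $\varphi$ is a nonzero scalar multiple of $P$, and $X$ is integral. Every point of $\mathrm{Bs}$ is a zero of $\varphi$ and so lies on $X$. Hence $\mathrm{Bs}=\emptyset$ and $f$ is standard.

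Now suppose that $\varphi$ is zero or reducible. We prove (1). If $\sigma\ge n-2$, then $2n-r-\sigma-3\le-1$ and (1) is trivial. So assume $\sigma\le n-3$.

**Step 1: a factorization $\varphi=UV$.** Fix an irreducible factor $P_1$ of $P$. There are three cases.

- **(a)** $\varphi\ne0$, and $\varphi$ has an irreducible factor not proportional to $P_1$. Let $U$ be the highest power of $P_1$ dividing $\varphi$, and let $V=\varphi/U$. Then $U$ and $V$ are coprime and nonconstant.
- **(b)** $\varphi=\lambda P_1^{\,b}$, with $\lambda\in k^*$ and $b\ge2$. Let $U=P_1$ and $V=\lambda P_1^{\,b-1}$.
- **(c)** $\varphi=0$. Let $U$ be a nonzero linear form vanishing at no point of $\mathrm{Bs}$, and let $V=0$.

In cases (b) and (c) we have $(U,V)=(U)$ and $\deg U\le em/2\le(e-1)m$.

Put $R=S/(U,V)$ and $Z=\operatorname{Proj}R$. In every case $R$ is a complete intersection, so it has no embedded primes. The scheme $Z$ has pure dimension $n-2$ in case (a), and $n-1$ in cases (b) and (c).

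In every case $Z$ is disjoint from $\mathrm{Bs}$, so $F$ defines a morphism $Z\to Y$. This morphism is finite, because it pulls $\mathcal O(1)$ back to an ample line bundle.

**Step 2: general coordinates.** Put
$$g_i=\frac{\partial G}{\partial y_i}(F),\qquad \gamma=(e-1)m,\qquad \mathfrak a=(g_0,\dots,g_r,U,V).$$
The $g_i$ are forms of degree $\gamma$. The zero set of $\mathfrak a$ in $\mathbb P^n$ is the preimage of $\operatorname{Sing}Y$ in $Z$, so it has dimension at most $\sigma$. Hence
$$\operatorname{ht}\mathfrak a\ \ge\ n-\sigma\ \ge\ 3,$$
and this zero set contains no component of $Z$.

After a general linear change of the coordinates $y_0,\dots,y_r$, the following two conditions hold.

1. The form $g_0$ vanishes on no component of $Z$, and so is a nonzerodivisor in $R$.
2. In case (a), the forms $F_1,\dots,F_{n-1}$ have no common zero on $Z$. In cases (b) and (c), the forms $F_1,\dots,F_n$ have no common zero on $Z$.

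Indeed, the new $g_0$ is a general linear combination of the old $g_i$, which gives the first condition. The second holds because $\dim Z+1$ general members of a base point free linear system on $Z$ have no common zero. Each is a nonempty open condition on $\mathrm{GL}_{r+1}$, so they hold simultaneously.

**Step 3: a minor that is nonzero in $R$.** Put
$$\Delta=\begin{cases}\operatorname{Jac}(F_1,\dots,F_{n-1},U,V)&\text{in case (a)},\\ \operatorname{Jac}(F_1,\dots,F_n,U)&\text{in cases (b) and (c)}.\end{cases}$$
By the Jacobian theorem, $\Delta\notin(U,V)$. In all three cases $\Delta$ is homogeneous, with
$$\deg\Delta\ \le\ nm+\gamma-(n+1). \tag{3}$$

**Step 4: comparison of degrees.** Differentiating $G(F)=UV$ gives
$$\sum_{i=0}^r g_i\frac{\partial F_i}{\partial x_l}-V\frac{\partial U}{\partial x_l}-U\frac{\partial V}{\partial x_l}=0\qquad(0\le l\le n). \tag{4}$$
Thus the $(r+3)\times(n+1)$ Jacobian matrix $\Theta$ of $(F_0,\dots,F_r,U,V)$ satisfies
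$$(g_0,\dots,g_r,-V,-U)\,\Theta=0 .$$
The form $\Delta$ is a maximal minor of $\Theta$ not involving row $0$. Proposition 6, with $N=r+2$, $t=n+1$ and $s=n-\sigma$, gives
$$g_0^{\,r-n}\Delta\in\mathfrak a^{\,n-\sigma-2}.$$

By Steps 2 and 3, the image of $g_0^{\,r-n}\Delta$ in $R$ is nonzero. It lies in $(g_0,\dots,g_r)^{n-\sigma-2}R$, an ideal generated in degree $(n-\sigma-2)\gamma$. Therefore
$$(r-n)\gamma+\deg\Delta\ \ge\ (n-\sigma-2)\gamma .$$
Combining this with (3) gives
$$nm-(2n-r-\sigma-3)\gamma\ \ge\ n+1,$$
which is (1). This proves Theorem 2, and hence Theorem 1. ∎

### Proof of Theorem 3

Suppose that $f$ is not standard. By (2), we have $2m\ge n+1$. It remains to show that $2d\ge n+1$, and for this we may assume $d<m$.

Write $G(F)=PH$, where $H$ is a form, possibly zero, of degree $2m-d>m$. The quadratic form $G$ is nondegenerate, so the $g_i$ and the $F_i$ span the same vector space. Thus
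$$\mathfrak a=(g_0,\dots,g_n,P,H)=(F_0,\dots,F_n,P,H),$$
and this ideal has height $n+1$.

Choose general coordinates on the target. Then $g_0\ne0$, the coefficient of $y_0^2$ in $G$ is nonzero, and $F_1,\dots,F_n$ have no common zero on $X$. Put
$$\Delta=\operatorname{Jac}(F_1,\dots,F_n,P),\qquad R'=S/(F_1,\dots,F_n,P).$$
The Jacobian theorem shows that $\Delta\ne0$ in $R'$. Identity (4), with $(U,V)=(P,H)$, and Proposition 6 show that $\Delta\in\mathfrak a^{n-1}$.

The equation $G(F)=PH$ gives $F_0^2=0$ in $R'$. Hence
$$\mathfrak a^{n-1}R'=(H^{n-1},\,H^{n-2}F_0)R'.$$
Since $2m-d>m$, it follows that
$$nm+d-(n+1)=\deg\Delta\ \ge\ (n-2)(2m-d)+m .$$
Rearranging, and using $2m\ge n+1$, we get
$$(n-1)d\ \ge\ (n-3)m+n+1\ \ge\ \tfrac12(n-1)(n+1).$$
So $2d\ge n+1$. ∎

## 4. Tangencies and complete intersections

Theorem 4 follows from a bound on the locus where a polynomial map is tangent to $Y$. The bound is in the spirit of Zak's theorem on tangencies for linear subspaces [L, §3.4].

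**Theorem 7.** *Let $Y\subset\mathbb P^r$ be a smooth complete intersection defined by forms $G_1,\dots,G_c$, where $c\ge1$ and $e_a=\deg G_a\ge e\ge2$ for all $a$. Let $F=(F_0,\dots,F_r)$ be forms of degree $m\ge1$ on $\mathbb P^n$. Let $Z\subset\mathbb P^n$ be an integral closed subvariety such that:*

- *the $F_i$ have no common zero on $Z$, and $F(Z)\subset Y$;*
- *the differentials of $G_1(F),\dots,G_c(F)$ are linearly dependent at every point of $Z$.*

*Put $s=\dim Z+1$. Then*
$$(2s-r-1)(e-1)\,m\ \le\ s\,(m-1). \tag{5}$$
*In particular, $s<\dfrac{e-1}{2e-3}(r+1)$.*

We use the Kawamata–Viehweg vanishing theorem [L, Thm. 4.3.1] in the following form. If $M$ is a nef and big line bundle on a smooth projective variety $T$, then $H^i(T,M^{-1})=0$ for $i<\dim T$.

*Proof.* The morphism $F|_Z:Z\to Y$ is finite, so $s\le r$. If $s=1$, the left side of (5) is at most $0$ and there is nothing to prove. Assume $s\ge2$, and put $\gamma=(e-1)m$.

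*The exact sequence.* Since $Y$ is smooth, the gradients $(\nabla G_a)(F)$ embed
$$\mathcal N=\bigoplus_{a=1}^c\mathcal O_Z\bigl(-(e_a-1)m\bigr)$$
as a subbundle of $(\mathcal O_Z^{r+1})^\vee$. The Jacobian matrix of $F$ defines a map
$$J:\mathcal O_Z(1-m)^{n+1}\to\mathcal O_Z^{r+1}.$$
By hypothesis, at the generic point of $Z$ there is a line in $\mathcal N$ that annihilates the image of $J$.

This line is a rational section of the projective bundle of lines in $\mathcal N$. Resolve the closure of that section. We obtain a birational morphism $\pi:T\to Z$, with $T$ smooth and projective, and a line subbundle $A^{-1}\subset\pi^*\mathcal N$ that annihilates the image of $\pi^*J$.

Put $L=\pi^*\mathcal O_Z(1)$, which is nef and big. The line bundle $A$ is a quotient of $\bigoplus_aL^{(e_a-1)m}$. Hence $A\otimes L^{-\gamma}$ and $A$ are globally generated. Dualizing the subbundle $A^{-1}\subset(\mathcal O_T^{r+1})^\vee$ gives an exact sequence
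$$0\to K\to E=\mathcal O_T^{r+1}\to A\to0,$$
and $\pi^*J$ factors through $K$.

*The map $u$.* The forms $F_i$ define a finite map from the $s$-dimensional affine cone over $Z$ to $\mathbb A^{r+1}$. In characteristic zero, its differential is injective at a general point. So $J$ has $s$ columns that are generically independent on $Z$.

The Koszul map $\Lambda^2E\otimes A^{-1}\to K$ is surjective, and $\Lambda^2E$ is trivial. We can therefore complete these $s$ columns to a generically invertible map
$$u:\ B=(L^{1-m})^{\oplus s}\oplus(A^{-1})^{\oplus(r-s)}\longrightarrow K .$$
Since $\det K=A^{-1}$, the determinant $\delta$ of $u$ is a nonzero section of
$$D=A^{\,r-s-1}\otimes L^{\,s(m-1)}.$$

*The contradiction.* Put $\tau=2s-r-1$, and suppose that (5) fails, so that $\tau\gamma>s(m-1)$. Then $\tau>0$. Take $j=s-2=\dim T-1$. We have $A^{-j}\otimes D=M^{-1}$, where
$$M=(A\otimes L^{-\gamma})^{\tau}\otimes L^{\,\tau\gamma-s(m-1)}$$
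is nef and big.

The bundle $E$ is trivial, and $B^\vee$ is a direct sum of nef line bundles. So each $C_i$ in Lemma 5 is a direct sum of inverses of nef and big line bundles. Kawamata–Viehweg vanishing gives $H^i(T,C_i)=0$ for all $0\le i\le j$, including $i=0$. Lemma 5 now gives $\delta=0$, a contradiction.

This proves (5). It implies $(2s-r-1)(e-1)<s$, which is equivalent to the last assertion. ∎

### Proof of Theorem 4

Let $P_1,\dots,P_c$ generate the homogeneous ideal of $X$, and let $f$ be given by forms $F=(F_0,\dots,F_r)$. Write
$$G_a(F)=\sum_{b=1}^cH_{ab}P_b,$$
where $H_{ab}$ is homogeneous of degree $me_a-\deg P_b$. Then $\det(H_{ab})$ is homogeneous.

If this determinant is a nonzero constant, the $G_a(F)$ generate the ideal of $X$. Any common zero of the $F_i$ would then lie on $X$, so there is none. Thus $f$ is standard.

Otherwise the determinant is zero or has positive degree. So it vanishes on an integral subvariety $Z\subset X$ of dimension $\dim X-1$. Along $X$ we have
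$$d\bigl(G_a(F)\bigr)=\sum_bH_{ab}\,dP_b,$$
so these differentials are linearly dependent along $Z$. Theorem 7 gives $\dim X<\frac{e-1}{2e-3}(r+1)$, contrary to the hypothesis.

For the last assertion, take $e=3$ and $r=n$. The hypothesis becomes $n-c\ge\frac23(n+1)$, that is, $n\ge3c+2$. In this range $\dim X\ge4$, so every nonconstant morphism has a polynomial degree. ∎

Taking $Z=\mathbb P^n$ in Theorem 7 gives one more consequence.

**Corollary 8.** *Let $Y\subsetneq\mathbb P^r$ be a smooth complete intersection of hypersurfaces of degrees at least $e\ge3$. If there is a nonconstant morphism $\mathbb P^n\to Y$, then*
$$r+1\ >\ \frac{2e-3}{e-1}\,(n+1)\ \ge\ \frac32\,(n+1).$$

## 5. Sharpness

In each example below, $X$ and $Y$ are smooth, $f$ has polynomial degree $m$, and $d\ne em$. So $f$ is not standard.

**Cubic surfaces.** Let $Y\subset\mathbb P^3$ be defined by
$$G=y_0y_1(y_0-y_1)-y_2y_3(y_2-y_3).$$
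Put $t(a,b)=ab(a^4-b^4)$, and let
$$F=\bigl((x_0^2+x_1^2)^2,\ (x_0^2-x_1^2)^2,\ (x_2^2+x_3^2)^2,\ (x_2^2-x_3^2)^2\bigr).$$
These forms have no common zero. One checks that $F_0F_1(F_0-F_1)=4\,t(x_0,x_1)^2$; this is Klein's relation among the invariants of the quaternion group. Hence
$$G(F)=4\bigl(t(x_0,x_1)-t(x_2,x_3)\bigr)\bigl(t(x_0,x_1)+t(x_2,x_3)\bigr).$$
So $F$ maps the sextic $X=\{t(x_0,x_1)=t(x_2,x_3)\}$ to $Y$, with $m=4$. Both surfaces are smooth, because the binary forms defining them have distinct roots. Equality holds in (2).

**Quadric surfaces.** The map $(x_0^2,x_1^2,x_2^2,x_3^2)$ sends the quadric $x_0x_1=x_2x_3$ to itself, with $m=2$. Equality again holds in (2).

**Plane curves.** We use the classical map from a Fermat curve to a curve of Klein type. For $e\ge2$, put $d=e^2-3e+3$ and
$$G=y_0^{e-1}y_1+y_1^{e-1}y_2+y_2^{e-1}y_0,\qquad F=(x_0^{e-1}x_2,\ x_1^{e-1}x_0,\ x_2^{e-1}x_1).$$
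Then
$$G(F)=(x_0x_1x_2)^{e-1}\,(x_0^d+x_1^d+x_2^d).$$
The base points of $F$ are the three coordinate points, and they do not lie on the Fermat curve of degree $d$. So $F$ defines a morphism from that curve to $\{G=0\}$, with $m=e$.

Thus, for $n,e\ge2$, we have decided whether all morphisms with a polynomial degree to smooth hypersurfaces of degree $e$ in $\mathbb P^n$ are standard, except when $e=2$ and $n\ge4$.

## 6. Positive characteristic

In this section $k$ is algebraically closed of characteristic $p>0$.

The proof of Theorem 2 uses characteristic zero only in the Jacobian theorem, which it applies to forms of degree at most $em$. So Theorems 1 and 2 remain true for morphisms of polynomial degree $m$ when $p>em$.

Sheppard's question in [Sh1] is phrased for separable morphisms. The next result shows that separability is not enough, for any target.

**Proposition 9.** *Let $Y\subset\mathbb P^n$, $n\ge2$, be a smooth hypersurface of degree $e\ge2$, and let $q>e$ be a power of $p$. There exist a smooth hypersurface $X\subset\mathbb P^n$ of degree $e(q-1)$ and a separable morphism $X\to Y$ of polynomial degree $q$. This morphism is not standard.*

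*Proof.* Let $G$ be the equation of $Y$. Let $G'$ be obtained by taking $q$-th roots of its coefficients, so that $G(x_0^q,\dots,x_n^q)=G'(x)^q$. Let $\mathcal V$ be the space of tuples $\ell=(\ell_0,\dots,\ell_n)$ of forms of degree $q-e\ge1$. For $\ell\in\mathcal V$, put
$$F_i=x_i^q+G'\ell_i .$$
These forms have no common zero when $\ell=0$, hence none for general $\ell$. Expanding gives $G(F)=G'P_\ell$, with
$$P_\ell=(G')^{q-1}+\sum_iw_i\ell_i+G'Q_\ell .$$
Here $w_i=(\partial_iG)(x_0^q,\dots,x_n^q)$, and $Q_\ell$ is a polynomial in the $x_i$ and the $\ell_i$. The form $P_\ell$ has degree $e(q-1)$. Let $X_\ell=\{P_\ell=0\}$.

*Smoothness.* Fix $x\in\mathbb P^n$ and work in an affine chart. The value and first derivatives of $\ell$ at $x$ can be prescribed arbitrarily. Consider those $\ell$ for which $F(x)\ne0$. We claim that among them, the condition $P_\ell(x)=0$, $dP_\ell(x)=0$ has codimension $n+1$.

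If $G'(x)\ne0$, the value and first derivatives of $F$ at $x$ are arbitrary. The equation $G(F(x))=0$ is one condition. Given it, $\nabla G(F(x))\ne0$ because $Y$ is smooth. So $\nabla G(F(x))\cdot dF(x)=0$ imposes $n$ further independent conditions.

If $G'(x)=0$, then $(x_0^q:\dots:x_n^q)\in Y$, so $w(x)\ne0$. We have $P_\ell(x)=w(x)\cdot\ell(x)$. Also $dP_\ell(x)$ equals $w(x)\cdot d\ell(x)$ plus terms depending only on $x$ and $\ell(x)$. Again there are $n+1$ independent conditions.

This proves the claim. Since $x$ varies in dimension $n$, a general $X_\ell$ is smooth, and hence irreducible.

*Separability.* Choose $x$ with $G'(x)\ne0$. By prescribing the value and first derivatives, choose $\ell$ so that $F$ is defined and étale at $x$, with $F(x)\in Y$. Near $x$ we have $X_\ell=F^{-1}(Y)$, so $X_\ell\to Y$ is étale at $x$.

The conditions that $G'(x)\ne0$ and that $F$ be defined and étale at $x$ are open on the total space $\{(x,\ell):P_\ell(x)=0\}$. Where they hold, the projection to $\mathcal V$ is smooth, and hence open. So for general $\ell$ the morphism $X_\ell\to Y$ is étale at some point, and is therefore separable.

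Finally, $\deg X_\ell=e(q-1)\ne eq$, so the morphism is not standard. ∎
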